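\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\Tr}{\mathcal T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Focusing IDNLS with periodic backgrounds]{Long-time asymptotics for the
focusing Ablowitz--Ladik equation: arbitrary periodic backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing integrable discrete nonlinear Schr\"odinger equation with
an initial value that approaches two arbitrary periodic waves superexponentially
at the two ends of the lattice. Along every ray the solution stays bounded, and
all its local limits are finite-gap solutions on one hyperelliptic curve,
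possibly carrying solitons. The curve comes from a harmonic map into a tree. Apart
from one degenerate case it depends only on the ray and the backgrounds. Nothing
is assumed about eigenvalues, spectral singularities, the genus or the
configuration of the bands. The proof uses a maximum principle in place of the
deformation of Riemann--Hilbert problems.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the focusing integrable discrete nonlinear Schr\"odinger
equation (IDNLS) of Ablowitz and Ladik \cite{AL},
\begin{equation}\label{eq:AL}
i\frac{d}{dt}R_n+(R_{n+1}-2R_n+R_{n-1})+|R_n|^2(R_{n+1}+R_{n-1})=0,
\qquad n\in\mathbb Z.
\end{equation}
For rapidly decreasing initial values satisfying generic spectral conditions,
Yamane \cite{Y} proved that the solution splits into bright solitons and a
decaying oscillation. He named nonzero boundary conditions, for the defocusing
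equation, as a further problem. In the focusing case such conditions bring an
additional difficulty. The background may be modulationally unstable, and then a
small perturbation changes the solution by an amount of order one in an expanding
region. Whitham's theory predicts that this region, like the region between two
different backgrounds, is filled by a modulated finite-gap wave. Finding the genus
and the bands of that wave is part of the problem.

We prove this prediction, ray by ray, for all periodic backgrounds. By a
\emph{periodic wave} we mean a sequence with $R_{n+P}=e^{i\kappa}R_n$ for some
$P\ge1$ and $\kappa\in\mathbb R$. Zero and the plane waves are examples. Take any
two periodic waves $R^\pm$ and any initial value such that
\begin{equation}\label{eq:data}
R_n(0)=R_n^\pm+O(e^{-c|n|})\quad(n\to\pm\infty)\qquad\text{for every }c>0.
\end{equation}
Our results are the following.
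\begin{itemize}
\item Each velocity $v\in\mathbb R$ has a unique phase function, which determines
a hyperelliptic curve $\Gamma_v$ (Proposition \ref{prop:phase}).
\item The phase functions give the growth of the solutions of the Lax pair, and
they give the mass between two rays up to a bounded error
(Theorem \ref{thm:macro}).
\item Along $n=vt+O(1)$ the solution is bounded. Each of its local limits is a
finite-gap solution on $\Gamma_v$, to which solitons may be attached at finitely
many specified points (Theorem \ref{thm:local}). This holds for every $v$,
including the velocities at which the genus changes.
\item The curves are universal. For instance, all nonzero finitely supported
perturbations of a given periodic wave lead to the same curves
(Corollary \ref{cor:univ}).
\end{itemize}

The closest earlier results concern the continuous focusing equation with plane
wave backgrounds. They use the nonlinear steepest descent method \cite{DZ,DVZ}.
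Biondini and Mantzavinos \cite{BM} found the universal wedge produced by a
localized perturbation, and a discrete eigenvalue was added in \cite{BLM}. Step
problems were treated in \cite{BV,BKS}, and \cite{BLS} shows how many scenarios
arise already for two plane waves. In these works a $g$-function of a given genus
is constructed for each configuration, under assumptions on the discrete spectrum.
The Whitham picture for finite-gap boundary conditions in the self-adjoint case
goes back to Bikbaev \cite{Bik}. For \eqref{eq:AL}, inverse scattering on a
constant background was developed in \cite{PV}, and long-time asymptotics are
known for weighted $\ell^2$ data \cite{CFW} and for a soliton gas \cite{CFWYZ}. We
know of no earlier result that covers arbitrary periodic backgrounds for a
focusing equation.

Several ideas are borrowed. The phase function is a relative of Stahl's extremal
domains \cite{St} and of the $S$-curves of \cite{KR}. We construct it as a harmonic
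map into a tree, following \cite{GS,W,GW}; see also \cite{CTV}. Suetin \cite{Su}
used the maximum principle to prove Stahl's theorem for a generic class of
algebraic functions. The comparison of flat metrics by the maximum principle is as
in Donaldson \cite{Don}, and our patching is that of Richberg \cite{Ri}. The main
new tool is Proposition \ref{prop:junction}. It replaces the local parametrices of
the steepest descent method by one estimate, valid at every critical point however
degenerate. Its logarithmic inner scale is that of the collisionless shock region
in \cite{DVZ}.

Section \ref{sec:lax} introduces the Weyl functions and Section \ref{sec:phase}
the phase function. The main theorems are stated in Section \ref{sec:main} and
proved in Sections \ref{sec:junction}--\ref{sec:limit}. The appendix verifies our
hypothesis for \eqref{eq:data}.

In the cases they cover, the steepest descent results give more than ours. We do
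not obtain the phases of the finite-gap wave or a rate of convergence, and our
constants depend on $v$. These questions remain open in the present generality.

\section{The Lax pair and the Weyl functions}\label{sec:lax}

Let $\D$ be the unit disk. Put $z=\zeta^{1/2}$, $\rho_n=(1+|R_n|^2)^{1/2}$,
$d_n=1-\frac12(\zeta+\zeta^{-1})-\Re(R_{n-1}\bar R_n)$ and
\[
L_n=\frac1{\rho_nz}\begin{bmatrix}\zeta&-\bar R_n\\ \zeta R_n&1\end{bmatrix},\qquad
V_n=i\begin{bmatrix}d_n&\bar R_n-\zeta^{-1}\bar R_{n-1}\\
R_n-\zeta R_{n-1}&-d_n\end{bmatrix}.
\]
This is a normalized form of the Lax pair in \cite{APT}. Equation \eqref{eq:AL} is
equivalent to $\dot L_n=V_{n+1}L_n-L_nV_n$. Define $T=T(n,t;\zeta)$ by
\[
T(n+1,t)=L_nT(n,t),\qquad \partial_tT(n,t)=V_nT(n,t),\qquad T(0,0)=I.
\]
Up to the sign of $z$, which plays no role, $T$ is holomorphic in $\zeta\ne0$. It
has determinant $1$ and is unitary on $|\zeta|=1$. For a vector function $\psi$ put
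\[
\psi^*(\zeta)=\bigl(-\overline{\psi_2(1/\bar\zeta)},\
\overline{\psi_1(1/\bar\zeta)}\bigr)^{\mathsf T}.
\]
Then $(T\psi)^*=\pm T\psi^*$, and $\psi^*\perp\psi$ on $|\zeta|=1$. We often
identify a nonzero vector with its direction in $\mathbb P^1$.

Suppose $\sup_n|R_n|\le K$. For $|\zeta|\le r(K)$, where $r(K)<1$ is small, the
contraction principle gives uniformly bounded holomorphic solutions of
\[
x_n=\zeta\,\frac{x_{n+1}-R_n}{1+\bar R_nx_{n+1}},\qquad
y_{n+1}=\frac{\zeta y_n-\bar R_n}{1+\zeta R_ny_n},
\]
with $x_n=-R_n\zeta+O(\zeta^2)$, $y_n=-\bar R_{n-1}+O(\zeta)$ and
$|x_ny_n|\le\frac12$. Each of their Taylor coefficients is a polynomial in finitely
many $R_j$ and $\bar R_j$. We have
\begin{equation}\label{eq:mult}
L_n\begin{bmatrix}1\\x_n\end{bmatrix}
=z\rho_n(1+O(\zeta))\begin{bmatrix}1\\x_{n+1}\end{bmatrix},\qquad
L_n\begin{bmatrix}y_n\\1\end{bmatrix}
=\frac{1+O(\zeta)}{z\rho_n}\begin{bmatrix}y_{n+1}\\1\end{bmatrix}.
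\end{equation}
So these vectors span the solutions of $X_{n+1}=L_nX_n$ that decay at $+\infty$ and
at $-\infty$ respectively. The \emph{Weyl functions} of the initial value are
\[
p=(1,x_0)^{\mathsf T},\qquad q=(y_0,1)^{\mathsf T}\qquad\text{at }t=0.
\]

Let the solution be bounded on $\mathbb Z\times[0,t]$. Then so is $V_n$, and the
time evolution preserves decay in $n$. For small $\zeta$, the vectors $Tp$ and $Tq$
are therefore multiples of $(1,x_n(t))^{\mathsf T}$ and $(y_n(t),1)^{\mathsf T}$.
The logarithmic $t$-derivatives of $(Tp)_1$ and $(Tq)_2$ are $\mp i/(2\zeta)+O(1)$.
Together with \eqref{eq:mult} this shows that
\begin{equation}\label{eq:u}
u_+=z^{-n}e^{it/(2\zeta)}Tp,\qquad u_-=z^{n}e^{-it/(2\zeta)}Tq
\end{equation}
are holomorphic at $\zeta=0$. Hence they are holomorphic in the disk where $p$ and
$q$ are, which does not depend on $(n,t)$. Let $\sigma_3=\mathrm{diag}(1,-1)$. The
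\emph{Weyl matrix} of $R(t)$ at the site $n$ is
\begin{equation}\label{eq:Pi}
\Pi=[u_+,u_-]\,\sigma_3\,[u_+,u_-]^{-1},\qquad
\Pi_{21}=\frac{2x_n}{1-x_ny_n}=-2R_n(t)\zeta+O(\zeta^2).
\end{equation}

We shall repeatedly glue subharmonic functions by the following lemma.

\begin{lem}\label{lem:patch}
Let $O$ be the union of finitely many open sets $O_\alpha$. Let $\Phi_\alpha$ be
continuous on $O_\alpha$ with $\Delta\Phi_\alpha\ge-\mu$, where $\mu$ is a positive
measure. Assume $|\Phi_\alpha-\Phi_\beta|\le A$ on the overlaps, where $A>0$ is
smooth. Let $0\le\chi_\alpha\le1$ be smooth functions on $O$, supported in
$O_\alpha$, with $\max_\alpha\chi_\alpha=1$. Then
$\Phi=\max_\alpha(\Phi_\alpha+2A\chi_\alpha)$ is continuous,
$|\Phi-\Phi_\alpha|\le3A$ on $O_\alpha$, and
\[
\Delta\Phi\ge-\mu-2\sum_\alpha|\Delta(A\chi_\alpha)|.
\]
\end{lem}

\begin{proof}
Where $\chi_\alpha=0$, the term with index $\alpha$ is smaller than a term with
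$\chi_\beta=1$. So $\Phi$ is locally a maximum of functions satisfying the stated
inequality, and this inequality is preserved by maxima.
\end{proof}

A first application is global solvability. It is a quantitative form of the
Iwasawa decomposition of loop groups \cite{PS}.

\begin{prop}\label{prop:global}
For a bounded initial value, \eqref{eq:AL} has a unique solution in
$\ell^\infty(\mathbb Z)$ for $0\le t<\infty$.
\end{prop}

\begin{proof}
The equation is a locally Lipschitz ODE in $\ell^\infty$, so we need only an a
priori bound. Let $K=\sup_n|R_n(0)|$, $r=r(K)$ and $G=[u_+,u_-]$ at $n=0$. The
subharmonic functions $\log\|G\|$ on $|\zeta|<r$ and $\log\|T\|$ on $|\zeta|>r/2$
differ by at most $C(1+t)$ on the overlap, where $C=C(K)$. Patch them. The result
has Laplacian at least $-C(1+t)$, and it is at most $C(1+t)$ on $|\zeta|=1$ because
$T$ is unitary there. Hence $\|G\|\le e^{C(1+t)}$ for $|\zeta|\le r/2$. Since
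$|\det G|\ge\frac12$, \eqref{eq:Pi} gives $|R_0(t)|\le e^{C(1+t)}$. By translation
invariance the same bound holds at every site.
\end{proof}

\noindent\textbf{Assumption (A)}\quad\textit{The initial value is bounded. There
are $\varrho>1$ and a finite set such that the directions $p$ and $q$ can be
continued along every path in $0<|\zeta|<\varrho$ that avoids this set. They have
finitely many branches, and near each point $e$ of the set every branch is
meromorphic in a root of $\zeta-e$.}

\smallskip
We assume (A) from now on. It follows from \eqref{eq:data}, as shown in the
appendix. A \emph{branch} will mean a germ obtained from $p$ or $q$ by continuation
within $\D$.

\section{The phase function}\label{sec:phase}

For $v\in\mathbb R$ put $\theta_v=\frac12\Im\zeta^{-1}+\frac v2\log|\zeta|$. By
\eqref{eq:u}, $\|Tp\|$ and $\|Tq\|$ behave like $e^{t\theta_v}$ and
$e^{-t\theta_v}$ near $\zeta=0$ when $n=vt$. We look for a function $s$ and a
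branch $\psi$ such that $\|T\|\approx e^{ts}$ and $\|T\psi\|\approx e^{-ts}$ in the
whole disk.

\begin{prop}\label{prop:phase}
For each $v$ there is exactly one pair $(s,\psi)$ with the following properties.
The function $s=s_v\ge0$ is continuous on $\overline\D\setminus\{0\}$ and vanishes
on $|\zeta|=1$. The map $\psi\colon\{s>0\}\to\mathbb P^1$ is holomorphic, and its
germs are branches. Moreover:
\begin{itemize}
\item[(a)] Off a discrete subset of $\D\setminus\{0\}$, $s$ is locally the modulus
of a harmonic function with nonzero gradient. The two sides of each arc of
$\{s=0\}$ carry different branches $\psi$.
\item[(b)] Near $0$ we have $s=|\theta_v+h_v|$, where $h_v$ is harmonic at $0$.
Here $\psi=p$ if $\theta_v+h_v<0$, and $\psi=q$ if $\theta_v+h_v>0$.
\end{itemize}
The function $\varphi_v=(2\partial_\zeta s)^2$ extends to a rational function. Its
poles in $\overline\D$ are a pole of order four at $0$ and possibly simple poles at
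the branch points of $p$ and $q$ in $\D$.
\end{prop}

Let $\Gamma_v$ be the normalization of the curve $y^2=\varphi_v(\zeta)$. It
consists of two spheres if $\varphi_v$ is a square. The differential $y\,d\zeta$
has real part $\pm ds$, so its periods are imaginary. It vanishes at the branch
points of $\Gamma_v$ in $\D$ that are not branch points of $p$ or $q$. These are
the usual self-similar Whitham equations.

We prove the proposition by means of harmonic maps. Let $\Tr$ be a metric tree with
finitely many edges, which is the union of the lines $[k,l]$ joining its ends. Let
$B_k$ be a Busemann function of the end $k$: it decreases at unit rate as a point
moves toward $k$. For $x\in[k,l]$ and any $x'\in\Tr$,
\begin{equation}\label{eq:dist}
d(x,x')=\max\{B_k(x')-B_k(x),\,B_l(x')-B_l(x)\}.
\end{equation}

A continuous map $U$ from a Riemann surface to $\Tr$ is called \emph{harmonic} if
it is constant, or if there is a holomorphic quadratic differential
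$\varphi\not\equiv0$ such that
\[
U=c\Bigl(\Re\int\sqrt\varphi\Bigr)\qquad\text{near every point where }\varphi\ne0,
\]
with $c$ a line parametrized by arc length. At a point $e$ where $\varphi$ has order
$m-2\ge0$, choose a coordinate $w$ with $\int_e\sqrt\varphi=w^{m/2}$. Then
\begin{equation}\label{eq:local}
d(U(w),U(e))=|\Re w^{m/2}|.
\end{equation}
In each of the $m$ sectors where this is positive, $U$ leaves $U(e)$ in a fixed
direction. Adjacent sectors have different directions.

\begin{lem}\label{lem:harm}
\textup{(i)} If $U$ and $U'$ are harmonic, then $B_k\circ U$ and $d(U,U')$ are
subharmonic.

\textup{(ii)} On a compact bordered surface there is a unique harmonic map of
finite energy with given Lipschitz boundary values, in the sense of traces. If
these are constant on a boundary circle, then $\varphi$ is real on that circle and
extends holomorphically across it.

\textup{(iii)} A locally bounded sequence of harmonic maps has a subsequence that
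converges locally uniformly, together with the differentials, to a harmonic map.
For the maps in \textup{(ii)}, this holds up to a boundary circle on which they
have a fixed constant value.
\end{lem}

\begin{proof}
(i) $B_k$ is convex on every line, so $B_k\circ U$ is subharmonic. Where $U$
parametrizes $[k,l]$ by a harmonic function, $B_k\circ U$ and $B_l\circ U$ are
harmonic. By \eqref{eq:dist}, $d(U,U')$ is subharmonic there. Isolated exceptional
points are removable.

(ii) Consider the maps with $B_k\circ U\in H^1$ for all $k$. The gradients of these
functions agree up to sign almost everywhere. So the energy
$\int|\nabla(B_k\circ U)|^2$ and $\varphi=(2\partial(B_k\circ U))^2$ do not depend on
$k$. A minimizer exists by the direct method. Stationarity under diffeomorphisms
of the domain shows, as usual, that $\varphi$ is holomorphic. Diffeomorphisms
tangent to a circle with constant boundary values give the reflection property.
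Since $|\nabla(B_k\circ U)|^2=|\varphi|$, the minimizer is locally Lipschitz.

Let $\eta\ge0$ be a test function. Moving $U$ a distance $\varepsilon\eta$ toward
$k$ replaces $B_k\circ U$ by $B_k\circ U-\varepsilon\eta$. Minimality shows that
$B_k\circ U$ is subharmonic. In a coordinate $a+ib$ in which $\varphi=1$, each
$B_k\circ U$ has gradient $(\pm1,0)$, and so it is a convex function of $a$ alone.
Thus $U=c(a)$, where $c$ has unit speed and never turns back. Hence $U$ is
harmonic. Uniqueness follows from (i).

(iii) By (i) and Caccioppoli's inequality, $\int|\varphi|$ is locally bounded. Near
a boundary circle with constant value $x$, apply this inequality to $d(U,x)$. So
the differentials form a normal family and the maps are locally equi-Lipschitz. The
local representation passes to the limit.
\end{proof}

Next we describe the behavior at a puncture. Let $m$ be even and $\beta=m/2$. On
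the universal cover of the punctured $W$-plane, with $\vartheta=\arg W$ and
$\vartheta_j=2\pi j/m$, put
\begin{gather*}
S_j=\{|\vartheta-\vartheta_j|<\tfrac\pi m\},\qquad
S_j'=\{|\vartheta-\vartheta_j|<\tfrac\pi{2m}\},\\
O_j=\{\vartheta_j-\tfrac\pi{2m}<\vartheta<\vartheta_{j+1}+\tfrac\pi{2m}\}.
\end{gather*}
Then $(-1)^j\Re W^\beta>0$ on $S_j$, and $O_{j-1}\cap O_j=S_j'$. Let $k(j)$,
$j\in\mathbb Z$, be an $m$-periodic sequence of ends with $k(j)\ne k(j+1)$. Choose
numbers $a_j$ such that $a_j+a_{j+1}$ is the constant value of
$B_{k(j)}+B_{k(j+1)}$ on $[k(j),k(j+1)]$. We say that a map defined for large $|W|$
has \emph{height} $\Lambda$ if it sends each $O_j$ into $[k(j),k(j+1)]$ and
satisfies
\[
B_{k(j)}=a_j-(-1)^j\Lambda\qquad\text{on }O_j.
\]

\begin{lem}\label{lem:end}
Let $V$ have height $\Lambda_0=\Re(W^\beta+b\log W+b')$. Let $U$ be harmonic for
large $|W|$, with $d(U,V)$ bounded. Then, for large $|W|$, $U$ has a height
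$\Lambda$, and $\Lambda-\Lambda_0$ is single-valued and harmonic at $\infty$.
\end{lem}

\begin{proof}
Caccioppoli's inequality gives $\varphi=O(|W|^{2\beta-2})$, so $\varphi$ is
meromorphic at $\infty$. On a sector slightly larger than $S_j'$, both maps lie far
out on the ray to $k(j)$. There $B_{k(j)}\circ U-B_{k(j)}\circ V$ is bounded and
harmonic, so its gradient is $O(1/|W|)$ on $S_j'$. It follows that
$\varphi\sim(\beta W^{\beta-1})^2$ on $S'_j$, and hence in all directions.

On a large circle, $\Re\int\sqrt\varphi$ is therefore strictly monotone between
$S_j'$ and $S_{j+1}'$. So $U$ travels there along a geodesic from the ray to $k(j)$
to the ray to $k(j+1)$. Thus $U$ has a height, and $\Lambda-\Lambda_0$ is
single-valued, harmonic and bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:phase}]
Let $Y\to\overline\D$ be the finite Galois covering on which all branches are
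single-valued. Let $\Tr$ be the star with one ray for each branch, and normalize
$B_k=0$ at the center. A pair $(s,\psi)$ defines a map into $\Tr$: a point over
$\zeta\ne0$ goes to the point at distance $s(\zeta)$ on the ray $\psi$. This
identifies pairs with maps that are equivariant under the covering group.

Suppose that two pairs have the stated properties. By (a) and the proof of Lemma
\ref{lem:harm}(i), the distance between their maps is subharmonic. It is bounded by
(b) and vanishes on $\partial Y$. So it is zero.

For existence, let $\chi$ be a cutoff function supported near $0$ and equal to $1$
on $|\zeta|\le r$. Near each point over $0$, let $V$ be the map into $[p,q]$ with
$B_p\circ V=\chi\theta_v$. Elsewhere let $V$ be the center. Let $U_\varepsilon$ be
the harmonic map on $Y\cap\{|\zeta|\ge\varepsilon\}$ with boundary values $V$. It is
equivariant by uniqueness.

Patch the subharmonic functions $d(U_\varepsilon,V)$ on $|\zeta|<r$ and
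$d(U_\varepsilon,\text{center})$ on $|\zeta|>r/2$. On the overlap they differ by at
most $\sup|\theta_v|$, and they vanish on the respective boundaries. The maximum
principle gives $d(U_\varepsilon,V)\le C$, with $C$ independent of $\varepsilon$. A
subsequence converges to an equivariant harmonic map $U$, which satisfies (a).
Lemma \ref{lem:end} gives (b): take $W^\beta=-i/(2\zeta)$, where $\beta$ is the
ramification index over $0$, and let $k(j)$ alternate between $q$ and $p$.

The differential of $U$ is invariant. So it descends to $\overline\D\setminus\{0\}$
with at most simple poles at the branch points. It has a pole of order four at $0$
by (b), and it is real on the unit circle. By reflection it is rational.
\end{proof}

Near a point of the unit circle where $\varphi_v\ne0$, the map $U$ is a nonconstant
function of $\Re\int\sqrt{\varphi_v}\,d\zeta$, and it is constant on the circle. So
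the circle is a level line of that function. Extend the pair to $|\zeta|>1$ by
$s(\zeta)=s(1/\bar\zeta)$ and $\psi^*$. Since $\psi^*\ne\psi$, property (a) and the
description \eqref{eq:local} remain valid on the circle.

Let $\Sigma_v$ consist of $0$ and of the points of $\{s=0\}\cap\overline\D$ at which
$\varphi_v$ has a zero or a pole, or an adjacent branch is ramified, or the branches
in two adjacent sectors take the same value. This set is finite, because
$p(0)\ne q(0)$ and adjacent branches are different analytic functions.

\section{Asymptotics along rays}\label{sec:main}

\begin{thm}\label{thm:macro}
Assume \textup{(A)}.

\textup{(i)} If $t\to\infty$ and $n/t\to v$, then
$t^{-1}\log\|T(n,t;\zeta)\|\to s_v(\zeta)$ uniformly on compact subsets of
$\overline\D\setminus\{0\}$.

\textup{(ii)} For any $v_1<v_2$, as $t\to\infty$,
\[
\sum_{v_1t\le n<v_2t}\log\bigl(1+|R_n(t)|^2\bigr)
=2t\bigl(h_{v_2}(0)-h_{v_1}(0)\bigr)+O(1).
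\]
\end{thm}

\begin{thm}\label{thm:local}
Assume \textup{(A)}. Let $v\in\mathbb R$, and let $n(t)$ be integers with
$n(t)-vt$ bounded.

\textup{(i)} For each $\ell\in\mathbb Z$, $R_{n(t)+\ell}(t)$ is bounded as
$t\to\infty$.

\textup{(ii)} Suppose that $R_{n(t)+\ell}(t)\to Q_\ell$ for all $\ell$, along a
sequence of times tending to infinity. Then $Q$ is bounded. Its Weyl matrices
$\Pi_\ell$ extend to meromorphic functions on $\Gamma_v$ that change sign when the
sheets are interchanged. They have poles only over the points of $\Sigma_v$ in
$\D\setminus\{0\}$ and over their mirror images. In particular the matrices
$\Omega_\ell=\sqrt{\varphi_v}\,\Pi_\ell$ are rational in $\zeta$, and
\begin{equation}\label{eq:fg}
\Omega_{\ell+1}L_\ell=L_\ell\Omega_\ell,\qquad\Omega_\ell^2=\varphi_vI,
\end{equation}
where $L_\ell$ is formed with $Q$.

\textup{(iii)} Let $e\in\Sigma_v$ with $0<|e|<1$. If only two branches $\psi,\psi'$
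occur near $e$, then $\|\Pi_\ell\|\le C/|\det(\psi,\psi')|$ near $e$, where the
vectors have unit length. If $e$ is a simple zero of $\varphi_v$ and the three
adjacent branches are holomorphic with distinct values at $e$, then
$\|\Pi_\ell\|\le C|\zeta-e|^{-1/2}$.
\end{thm}

The proofs are given in Sections \ref{sec:est} and \ref{sec:limit}.

After denominators are cleared, \eqref{eq:fg} is the stationary zero-curvature
equation that defines finite-gap solutions \cite{MEKL,GHMT}. The spectral curve of
$Q$ has normalization $\Gamma_v$. Its singular points, if there are any, represent
solitons on the finite-gap wave. Suppose that every point of $\Sigma_v$ in
$\D\setminus\{0\}$ is either a simple zero as in (iii), or a point where just two
branches meet with $|\det(\psi,\psi')|\asymp|\zeta-e|^{1/2}$. Then (iii) shows that
the spectral curve is nonsingular, and there are no solitons.

\begin{cor}\label{cor:univ}
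Assume \eqref{eq:data}, and suppose that $q$ is not a continuation of $p$ within
$\D$. Then $s_v$, $h_v$ and $\Gamma_v$ depend only on $v$ and on the branch points
in $\D$ of the Weyl functions of $R^+$ and $R^-$. The hypothesis on $q$ holds for
every nonzero finitely supported perturbation of a periodic wave.
\end{cor}

This is proved in the appendix.

\section{A maximum principle near a junction}\label{sec:junction}

Given a function $s\ge0$, a unit vector $\psi$ defined where $s>0$, a number $N$
and an invertible matrix $T$, put
\begin{equation}\label{eq:Phistar}
\Phi_*=\max\{\log\|T\psi\|+Ns,\ \log\|T\|-Ns\},
\end{equation}
with $\Phi_*=\log\|T\|$ where $s=0$. Our goal is an upper bound for $\Phi_*$. If
$\psi'$ is another unit vector and $\delta=|\det(\psi,\psi')|$, then
$\|T\|\le(\|T\psi\|+\|T\psi'\|)/\delta$. Therefore
\begin{equation}\label{eq:two}
\Phi_*-\log(2/\delta)\le\max\{\log\|T\psi\|+Ns,\ \log\|T\psi'\|-Ns\}\le\Phi_*.
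\end{equation}
Take for $\psi,\psi'$ the branches on the two sides of an arc of $\{s=0\}$, as
holomorphic vectors. Then the middle expression extends subharmonically across the
arc. The difficulty lies at the junctions, where several arcs meet.

In this section $m$ is even, $\beta=m/2$, $r=|w|$ and $s=|\Re w^\beta|$. We use the
sectors $S_j$, $S_j'$, $O_j$ in the $w$-plane. Let $\psi_k$ be finitely many
nonvanishing holomorphic vectors near $w=0$. Assume that for $k\ne l$ the order
$\nu_{kl}$ of $\det(\psi_k,\psi_l)$ at $0$ is finite and even. Let $k(j)$ be
$m$-periodic with $k(j)\ne k(j+1)$, and let $\psi$ have the direction $\psi_{k(j)}$
in $S_j$.

\begin{prop}\label{prop:junction}
There are $r_1,C>0$ and numbers $\varepsilon_N\to0$ with the following property.
For every large $N$ and every holomorphic invertible $T$ on $|w|<r_1$, there is a
continuous function $\Phi$ on $0<|w|<r_1$ such that
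\[
|\Phi-\Phi_*|\le C\log(1/r),\qquad\Delta\Phi\ge-\mu .
\]
Here $\mu$ is a positive measure of mass at most $C$, with density at most $C/r^2$
on $r\ge\varepsilon_N$.
\end{prop}

The point is that the mass of $\mu$ is bounded independently of $N$. In the proof,
no constant depends on $N$ or $T$.

\begin{proof}
\emph{Step 1. Patching around an annulus.}
Put $e_0=\psi_{k(0)}$, and define $e_j=g_j\psi_{k(j)}$ successively by
$\det(e_j,e_{j+1})=1$. The scalars $g_j$ are meromorphic. Since $m$ is even, there
are meromorphic $\alpha_j$ and $c$ with
\[
e_{j-1}+e_{j+1}=\alpha_je_j,\qquad e_{j+m}=c^{(-1)^j}e_j.
\]
Let $E$ be a real function on the universal cover of an annulus $r_*<r<r_1$, where
$Nr_*^\beta\ge1$. Assume that, for some $b>0$ and $0\le j\le m$,
\begin{equation}\label{eq:E}
\begin{gathered}
E(e^{2\pi i}w)=E(w)-\log|c(w)|,\qquad|\Delta E|\le C/r\quad\text{on }O_j,\\
|\alpha_j|e^{-2(-1)^jE}\le A:=Ce^{-bNr^\beta}\quad\text{on }S_j'.
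\end{gathered}
\end{equation}
Put
\[
X_j=\log\|Te_j\|+(-1)^jE,\qquad\Phi_j=\max\{X_j,X_{j+1}\}\quad\text{on }O_j.
\]
Then $\Phi_{j+m}(e^{2\pi i}w)=\Phi_j(w)$ and $\Delta\Phi_j\ge-C/r$. On $S_j'$ the
three-term relation gives $|e^{X_{j+1}}-e^{X_{j-1}}|\le Ae^{X_j}$, so
$|\Phi_j-\Phi_{j-1}|\le A$. Apply Lemma \ref{lem:patch} with cutoffs that depend
only on $\arg w$. We obtain a function on the annulus which equals $\Phi_j+O(1)$ on
$O_j$. Its Laplacian is at least
\[
-Cr^{-1}-Cr^{-2}(1+Nr^\beta)^2e^{-bNr^\beta}.
\]
This density is $O(r^{-2})$, and its integral over $r_*<r<r_1$ is bounded.

\emph{Step 2. Independent adjacent vectors.}
Suppose that on $|w|<2r_1$ the vectors are bounded, and that
$|\det(\psi_{k(j)},\psi_{k(j+1)})|$ is bounded below. Then $g_j^{\pm1}$, $c^{\pm1}$
and $\alpha_j$ are bounded. With $r_*=N^{-1/\beta}$, the function
\[
E=N\Re w^\beta-\frac{\arg w}{2\pi}\log|c|
\]
satisfies \eqref{eq:E}. By \eqref{eq:two}, $\Phi_j=\Phi_*+O(1)$. On $r<2r_*$ the
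subharmonic function $\log\|T\|$ also equals $\Phi_*+O(1)$. Patching the two at the
scale $r_*$ adds a measure of bounded mass.

So in this case we get $\Phi=\Phi_*+O(1)$ on the whole disk. The constants depend
only on the assumed bounds. If $T$ is defined only on the punctured disk, the same
holds there. An odd number of sectors is also allowed in this step: pass to the
double cover, and take the maximum of $\Phi$ over the two preimages of a point.

\emph{Step 3. A harmonic map for the inner region.}
We return to the general case. Add to the $\psi_k$ a constant vector that is
independent of all $\psi_k(0)$. The orders satisfy
$\nu_{kl}\ge\min\{\nu_{ki},\nu_{il}\}$. So we can form a tree $\Tr$ from one ray
$[0,\infty)$ for each $k$, by gluing the rays $k$ and $l$ along $[0,\nu_{kl}/2]$.
Normalize $B_k=0$ at the root. Then
\begin{equation}\label{eq:tree}
B_k(x)+B_l(x)+\nu_{kl}=2\,d(x,[k,l]),
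\end{equation}
and all $B_k$ are integers at the vertices.

Let $a_j$ and $a$ be the orders of $g_j$ and $c$ at $0$. Then
$a_j+a_{j+1}=-\nu_{k(j)k(j+1)}$ and $a_{j+m}=a_j+(-1)^ja$. Hence
\[
\Lambda_0=\Re W^\beta+\frac a{2\pi}\arg W
\]
is the height of a single-valued harmonic map $V$ on $|W|>K_0$, for $K_0$ large. We
claim that there is a harmonic map $U\colon\mathbb C\to\Tr$ which, for large $|W|$,
has height
\begin{equation}\label{eq:height}
\Lambda=\Lambda_0+c_0+O(1/|W|).
\end{equation}

First suppose that one end $k$ is attached to every second sector. Then $a=0$.
Choose $c_0$ so that the height $\Re W^\beta+c_0$ sends the rays $\Re W^\beta=0$ to
a point on the unbounded edge leading to $k$. This height defines a harmonic map on
all of $\mathbb C$.

Otherwise each end is attached to fewer than half of the sectors. Extend $V$ to a
locally Lipschitz map on $\mathbb C$. Let $U_R$ be the harmonic map on $|W|\le R$
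with boundary values $V$. Let $M$ be the maximum of $d(U_R,V)$ on $|W|=K_0+1$,
attained at $W_0$. By the maximum principle, $d(U_R,V)\le M$ for
$K_0+1\le|W|\le R$.

If $M$ is large, then $-B_k(U_R(W_0))\ge M-C$ for some end $k$. Choose $C_1$ so that
$\{B_k\le-C_1\}$ lies in the unbounded edge leading to $k$. The function
\[
f=\max\{-B_k\circ U_R-C_1,\ 0\}
\]
is harmonic where it is positive, so it is subharmonic. Put $\sigma=-|\Re W^\beta|$
in the sectors with $k(j)=k$, and $\sigma=|\Re W^\beta|$ in the others. Then
$B_k\circ V=\sigma+O(1)$. The mean of $\sigma$ on $|W|=R_0$ is at least
$b_1R_0^\beta$, with $b_1>0$.

Let $R>R_0$ and suppose $M\ge R_0^\beta$. Then $f\le M+C-\sigma$ on $|W|=R_0$. For
$R_0$ large, the Poisson inequality at $W_0$ gives
\[
M-C\le f(W_0)\le M+C-\tfrac12b_1R_0^\beta.
\]
This is false for a large fixed $R_0$. Thus $M$ is bounded independently of $R$.
By Lemma \ref{lem:harm}, $U_R$ is also bounded on $|W|\le K_0+1$, and a subsequence
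converges to a harmonic map $U$ with $d(U,V)$ bounded. Lemma \ref{lem:end} gives
\eqref{eq:height}.

\emph{Step 4. The inner region.}
Define $r_0$ and $L$ by
\[
Nr_0^\beta=L=\log(1/r_0),
\]
and put $W=w/r_0$. Let $K$ be a large constant, to be fixed in Step 5. On
$0<|W|<3K$ define
\[
F_k=\log\|T\psi_k\|-L\,B_k(U(W)),\qquad F=\max_kF_k.
\]
We write $\omega$ for any quantity that is $O(1+|\log|W||)$. Suppose
$U(W)\in[k,l]$, and expand another vector as
\[
\psi_i=\frac{\det(\psi_i,\psi_l)}{\det(\psi_k,\psi_l)}\psi_k
+\frac{\det(\psi_k,\psi_i)}{\det(\psi_k,\psi_l)}\psi_l.
\]
The logarithm of the modulus of the first coefficient is
$-L(\nu_{il}-\nu_{kl})+\omega$. By \eqref{eq:tree},
$\nu_{il}-\nu_{kl}+B_i-B_k=\nu_{il}+B_i+B_l\ge0$ at $U(W)$. The second coefficient
is treated in the same way. Hence
\begin{equation}\label{eq:F}
F=\max\{F_k,F_l\}+\omega\qquad\text{whenever }U(W)\in[k,l].
\end{equation}

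We show that near each point $W_0$, with the point $W=0$ removed, $F+\omega$ can be
chosen with Laplacian bounded below by a measure of bounded mass. Put $x=U(W_0)$.
If $x$ is interior to an edge of a line $[k,l]$, then $B_k\circ U$ and $B_l\circ U$
are harmonic near $W_0$. So $\max\{F_k,F_l\}$ is subharmonic.

Let $x$ be a vertex. By \eqref{eq:local}, $U$ leaves $x$ in finitely many sectors
at $W_0$. Assign to each sector an end lying in its direction. Then $x\in[k,l]$
whenever $k$ and $l$ belong to adjacent sectors. Fix one such pair and put
\[
H=\bigl[w^{B_k(x)}\psi_k,\ w^{B_l(x)}\psi_l\bigr],\qquad
\hat\psi_i=w^{B_i(x)}H^{-1}\psi_i.
\]
By \eqref{eq:tree}, $\det H$ has order zero, the $\hat\psi_i$ are holomorphic at
$w=0$, and those of adjacent sectors are independent there. As functions of $W$
they therefore satisfy the bounds of Step 2, uniformly in $N$. Moreover
\[
\log\|TH\hat\psi_i\|=\log\|T\psi_i\|-LB_i(x)+\omega .
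\]
Apply Step 2 at $W_0$ to $TH$ and the $\hat\psi_i$, with $L$ in place of $N$. By
\eqref{eq:two} and \eqref{eq:F}, the resulting function is $F+\omega$.

Cover $|W|\le2K$ by finitely many of these neighborhoods, in such a way that only
one of them comes near $W=0$. Lemma \ref{lem:patch} gives a function $F+\omega$ on
$0<|W|<2K$ whose Laplacian is bounded below by a measure of bounded mass. In this
region $F$ and $\Phi_*$ are both $\log\|T\|+O(L)$. Also $L$ and $\omega$ are
$O(\log(1/r))$. So our function is $\Phi_*+O(\log(1/r))$.

\emph{Step 5. The outer region.}
On $Kr_0<r<r_1$ put
\[
E=L\Lambda(W)-\frac{\arg w}{2\pi}\bigl(\log|c|+La\bigr)-c_0\log|W|.
\]
One turn increases $\Lambda$ by $a$, so the first condition in \eqref{eq:E} holds.
We have $\log|c|+La=a\log|W|+\log|cw^{-a}|$, where $cw^{-a}$ is holomorphic and
nonzero at $0$. Since $\arg w\,\log|W|$ is harmonic, the second condition holds as
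well. From \eqref{eq:height} and $L-\log|W|=\log(1/r)$ we get
\[
E=N\Re w^\beta+O(\log(1/r))\qquad\text{on }O_j,\quad 0\le j\le m,
\]
with a constant independent of the large number $K$. Now $|\alpha_j|\le r^{-C}$ and
$Nr^\beta=L|W|^\beta\ge K^\beta\log(1/r)$. So the third condition holds once $K$ is
fixed large enough.

Step 1 gives a function on the annulus. By \eqref{eq:two} it equals
$\Phi_*+O(\log(1/r))$. On $K<|W|<2K$ we have $E=L\Lambda+O(1)$ and
$\log|g_j|=-La_j+O(1)$. Hence $X_j=F_{k(j)}+O(1)$ there, and $\Phi_j=F+O(1)$ by
\eqref{eq:F}. Patching the inner and outer functions on this annulus adds a measure
of bounded mass. This proves the proposition, with $\varepsilon_N=2Kr_0$.
\end{proof}

\section{Estimates}\label{sec:est}

Fix $v$. From now on $\Phi_*$ is defined by \eqref{eq:Phistar} with the pair of
Proposition \ref{prop:phase}, $N=t$ and $T=T(n,t;\zeta)$. It vanishes on
$|\zeta|=1$ and is invariant under $\zeta\mapsto1/\bar\zeta$. Put
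$\delta(\zeta)=\operatorname{dist}(\zeta,\Sigma_v)$.

\begin{prop}\label{prop:est}
There is a constant $C$ with the following property. For every compact set
$\mathcal K\subset\overline\D\setminus\Sigma_v$, all $t\ge t_0(\mathcal K)$ and all
$n$,
\[
\Phi_*(\zeta)\le\bigl(C+|n-vt|\bigr)\log\frac3{\delta(\zeta)},
\qquad\zeta\in\mathcal K.
\]
\end{prop}

\begin{proof}
Near each point of $\overline\D$ we choose a substitute for $\Phi_*$. All branches
are represented by nonvanishing holomorphic vectors.
\begin{itemize}
\item Near a point with $s>0$, take $\max\{\log\|T\psi\|+ts,\log\|T\|-ts\}$.
\item Near a point of $\{s=0\}\setminus\Sigma_v$, write $s=|h|$ with $h$ harmonic.
Let $\psi$ and $\psi'$ be the branches on the sides $h<0$ and $h>0$. Take
\begin{equation}\label{eq:twoterm}
\max\{\log\|T\psi\|-th,\ \log\|T\psi'\|+th\}.
\end{equation}
\item Near $0$, take \eqref{eq:twoterm} with $\psi=p$, $\psi'=q$ and
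$h=\theta_v+h_v$.
\end{itemize}
These functions are subharmonic. By \eqref{eq:two} they equal $\Phi_*+O(1)$.

Near $e\in\Sigma_v\setminus\{0\}$, pass to a ramified cover on which all adjacent
branches are meromorphic, and then to its double cover. The number of sectors and
the orders $\nu_{kl}$ become even. By \eqref{eq:local}, Proposition
\ref{prop:junction} applies. We return to the $\zeta$-plane by taking the maximum
over the preimages.

Choose a finite cover of $\overline\D$ by these neighborhoods, such that only one
of them comes near each point of $\Sigma_v$. Lemma \ref{lem:patch} gives a
continuous function $\Phi$ on $\overline\D\setminus\Sigma_v$ with
\[
|\Phi-\Phi_*|\le C+C\sum_{e\in\Sigma_v\setminus\{0\}}\log\frac2{|\zeta-e|},
\qquad\Delta\Phi\ge-\mu .
\]
The mass of $\mu$ is at most $C$. Its density is at most $C/\delta^2$ outside
neighborhoods of $\Sigma_v$ that shrink as $t\to\infty$. Put
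\[
\tilde\Phi=\Phi+|n-vt|\log|\zeta|
-C\sum_{e\in\Sigma_v\setminus\{0\}}\log\frac2{|\zeta-e|}.
\]
For fixed $(n,t)$ this function is bounded above; near $0$ this follows from
\eqref{eq:u}. On the unit circle it is at most $C$. Let $G_\mu$ be the Green
potential of $\mu$ in $\D$, so that $\Delta G_\mu=-\mu$. Then $\tilde\Phi-G_\mu$ is
subharmonic on $\D\setminus\Sigma_v$. The maximum principle, with a finite
exceptional set, gives $\tilde\Phi\le C+G_\mu$.

Finally, split the integral defining $G_\mu(\zeta)$ at distance $\delta(\zeta)/2$
from $\zeta$. Use the mass bound for the far part and the density bound for the
near part. This gives $G_\mu\le C\log(3/\delta)$ on $\mathcal K$ for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:macro}]
(i) Since $\det T=1$, we have $\|T\|\ge1/\|T\psi\|$ for every unit vector $\psi$.
Hence $|\log\|T\|-ts|\le\Phi_*$. This is $o(t)$ locally uniformly off $\Sigma_v$.
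At a point of $\Sigma_v\setminus\{0\}$ we have $s=0$. There we use $\|T\|\ge1$, the
continuity of $s$, and the maximum principle for $\log\|T\|$ on a small disk.

(ii) Let $n=\lceil vt\rceil$. On a small circle about $0$, Proposition
\ref{prop:est} and \eqref{eq:u} give $\log\|u_\pm\|\le\pm th_v+C$. The same holds
inside the circle by the maximum principle. Since $\det(u_+,u_-)=1$ at $\zeta=0$,
we obtain $\log\|u_+(0)\|=th_v(0)+O(1)$. By \eqref{eq:mult}, replacing $n$ by $n+1$
multiplies $\|u_+(0)\|$ by $\rho_n(t)$. Subtracting the estimates for $v_1$ and
$v_2$ gives the formula.
\end{proof}

\section{The limiting solutions}\label{sec:limit}

For independent unit vectors $\psi,\psi'$, let $P[\psi,\psi']$ be the matrix equal
to $1$ on $\psi$ and to $-1$ on $\psi'$. Then
\begin{equation}\label{eq:P}
\|TP[\psi,\psi']T^{-1}\|\le\frac{2\|T\psi\|\,\|T\psi'\|}{|\det(\psi,\psi')|}.
\end{equation}
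If one of the two vectors is the branch selected by the phase function, the
numerator is at most $2e^{2\Phi_*}$. Changing $\psi'$ changes $TPT^{-1}$ by a
multiple, independent of $T$, of a matrix of norm $\|T\psi\|^2$.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take $T=T(n(t)+\ell,t;\zeta)$. Let $\Sigma'$ be the union of $\Sigma_v$ and its
mirror image. By Proposition \ref{prop:est}, $\Phi_*$ is locally bounded above off
$\Sigma'$ as $t\to\infty$. Moreover $\limsup\Phi_*\le C\log(3/\delta)$ in
$\overline\D$.

(i) Near $0$ the Weyl matrix is $\Pi=TP[p,q]T^{-1}$. By \eqref{eq:P} it is bounded
on a small circle, uniformly in $t$. It is holomorphic inside that circle, so
\eqref{eq:Pi} proves (i).

(ii) Near a point outside $\Sigma'$ we choose $\psi$, $\psi'$ and a harmonic
function $h$ as follows. If $s>0$, let $\psi$ be the selected branch, $\psi'$ a
constant vector independent of it, and $h=-s$. If $s=0$, choose them as in
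\eqref{eq:twoterm}. The matrices
\begin{equation}\label{eq:Om}
2\partial_\zeta h\cdot TP[\psi,\psi']T^{-1}
\end{equation}
are holomorphic, and by \eqref{eq:P} they are bounded uniformly in $t$. They do not
change if we interchange $\psi$ and $\psi'$ and reverse the sign of $h$. At a point
where $s>0$ and $\psi$ is the selected branch, the choice of $\psi'$ affects them
only by $O(e^{-2ts})$. The set $\{s>0\}$ is dense. So along a subsequence the
locally defined matrices \eqref{eq:Om} converge to a single holomorphic function
$\Omega_\ell$ on $\mathbb P^1\setminus\Sigma'$, with $\Omega_\ell^2=\varphi_vI$.

At a point of $\D$ with $s>0$ we may compute the limit with $\psi'\perp\psi$. This
gives $\|\Omega_\ell\|\le C|\varphi_v|^{1/2}\delta^{-C}$ there, and by continuity on
$\overline\D\setminus\Sigma_v$. The corresponding bound holds outside $\D$ by
symmetry. Hence $\Omega_\ell$ is rational.

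The matrix $\Pi_\ell=\Omega_\ell/\sqrt{\varphi_v}$ is therefore meromorphic and odd
on $\Gamma_v$. Off $\Sigma'$ it is a limit of the bounded matrices $TPT^{-1}$. It
is holomorphic at $0$ and $\infty$ by the proof of (i). On the unit circle $T$ is
unitary and the two adjacent branches are orthogonal, so $\Pi_\ell$ is unitary and
has no pole there. Thus the poles lie as stated.

Choose the subsequence so that all this holds for every $\ell$. The relation
$T(n+1,t)=L_nT(n,t)$ gives \eqref{eq:fg}. Since $L_\ell^{\pm1}$ is holomorphic for
$\zeta\ne0,\infty$, the orders of the poles of $\Omega_\ell$ are bounded
independently of $\ell$. So the $\Omega_\ell$ lie in a finite-dimensional space.
They have norm $|\varphi_v|^{1/2}$ on the unit circle, hence they form a bounded
set. By \eqref{eq:Pi}, $Q$ is bounded. Each Taylor coefficient of a Weyl matrix at
$0$ depends continuously on finitely many terms of the sequence. Therefore
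$\Pi_\ell$ is the Weyl matrix of $Q$.

(iii) Suppose that only two branches occur near $e$. On a ramified cover they
alternate from sector to sector, and $s=|h|$ with $h$ harmonic. The function
\eqref{eq:twoterm} is then subharmonic in a whole disk about $e$. It is bounded
above on the boundary of the disk, and hence inside. Now \eqref{eq:P} gives the
first bound.

In the second case choose a coordinate $w$ with $s=\frac23|\Re w^{3/2}|$. Let
$\psi_j$, $j\in\mathbb Z/3$, be the branch in the sector about $\arg w=2\pi j/3$.
Normalize these holomorphic vectors so that $\psi_0+\psi_1+\psi_2=0$. Put
$\sigma_j=-s$ in the $j$th sector and $\sigma_j=s$ elsewhere. With
$\xi=e^{-2\pi i/3}$, define
\[
f_j(x)=\xi^j\operatorname{Ai}(\xi^jx),\qquad
Y_j=\bigl(t^{1/6}f_j(t^{2/3}w),\ t^{-1/6}f_j'(t^{2/3}w)\bigr)^{\mathsf T}.
\]
The standard properties of the Airy function show that $Y_0+Y_1+Y_2=0$, that
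$\det(Y_j,Y_{j+1})$ is a nonzero absolute constant, and that
$\|Y_j\|\le C|w|^{-1/4}e^{t\sigma_j}$.

Let $\mathcal A$ be the holomorphic invertible matrix with $\mathcal A\psi_j=Y_j$.
In the $j$th sector write
$T\mathcal A^{-1}=[T\psi_j,T\psi_{j+1}][Y_j,Y_{j+1}]^{-1}$. Since
$\sigma_j+\sigma_{j+1}=0$ there, this matrix is bounded on a small circle about
$e$, and hence inside it. So $\|T\psi_j\|\le C\|Y_j\|$, and \eqref{eq:P} gives the
second bound.
\end{proof}

\section*{Appendix: Periodic backgrounds}

We first show that \eqref{eq:data} implies (A). Let $p^+$ be the right Weyl
function of the periodic wave $R^+$, and let $L_n^+$ be its Lax matrices. The
recursion for $x_n$ commutes with phase rotations, so $x_P=e^{i\kappa}x_0$. Also
$x_P$ is obtained from $x_0$ by a M\"obius map whose coefficients are polynomials
in $\zeta$. For small $\zeta$ this map is not a rotation, by \eqref{eq:mult}. Hence
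$p^+$ is algebraic of degree at most two.

By \eqref{eq:data}, the matrices
\[
\mathcal M_N=(L^+_{N-1}\cdots L^+_0)^{-1}L_{N-1}\cdots L_0
\]
converge faster than any exponential, locally uniformly in $\zeta\ne0$. The limit
$\mathcal M$ is holomorphic and has determinant $1$. For small $\zeta$, the
solution with initial vector $\mathcal M^{-1}p^+$ decays at $+\infty$. Thus $p$ has
the direction of $\mathcal M^{-1}p^+$. The same argument applies to $q$, and (A)
follows.

\begin{proof}[Proof of Corollary \ref{cor:univ}]
The construction in Section \ref{sec:phase} uses only the way in which continuation
in $\D$ permutes the branches. We have just seen that $p$ has the same monodromy as
$p^+$. This monodromy is determined by the branch points, because $p^+$ has at most
two branches. The same is true of $q$. If $q$ is not a continuation of $p$, the two
families of branches are disjoint, and the first assertion follows.

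Now let $R(0)$ be a finitely supported perturbation of a periodic wave $R^0$, and
suppose that $q$ is a continuation of $p$. Move the origin to a site beyond which
the two sequences agree. This does not affect the supposition. Then $p$ is the
right Weyl function of $R^0$. Its other branch is the other fixed point of the same
M\"obius equation, which is the left Weyl function of $R^0$. So the two sequences
have the same $y_0$. The recursion for $y_n$ recovers $R_{-1},R_{-2},\dots$ from
$y_0$. Hence $R(0)=R^0$.
\end{proof}

\begin{rem}
For the constant background $a>0$ the only branch point in $\D$ is
$(\sqrt{1+a^2}-a)^2$. The corollary is then a lattice counterpart of the
universality found in \cite{BM}, with no restriction on eigenvalues or spectral
singularities.

For $R^\pm=0$ there are no branch points, and
$s_v=\frac12|\Im(\zeta+\zeta^{-1})+v\log|\zeta||$. Up to the factor $t$, this is
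the modulus of the real part of the phase in \cite{Y}. The Weyl matrices of a limit
are then rational. By Theorem \ref{thm:local}(iii), their poles in $\D$ lie at the
eigenvalues, where $p=q$, that satisfy $s_v=0$. These are the eigenvalues whose
solitons have velocity $v$.
\end{rem}

\end{document}
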